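\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb R}
\newcommand{\rb}{\mathrm b}
\newcommand{\rc}{\mathrm c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\dN}{\dot{\mathcal N}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\pX}{\partial X}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{{}^{\rb}T^*X}
\newcommand{\bS}{{}^{\rb}S^*X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

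\begin{document}

\title[Singularities of holographic Hadamard two-point functions]
{The singularities of holographic Hadamard two-point functions on asymptotically Anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Klein-Gordon fields on globally hyperbolic asymptotically Anti-de Sitter spacetimes. We allow Dirichlet conditions for all masses down to and including the Breitenlohner--Freedman value, as well as Neumann and Robin conditions. We prove that singularities follow the generalized bicharacteristics of Melrose and Sj\"ostrand, so that they do not creep along the boundary at diffractive points. We then construct holographic Hadamard two-point functions by a closed formula that needs no spatial compactness, and show that they are unique modulo regularizing terms. Their $\rb$-wave front set is determined exactly whenever bicharacteristics do not branch.
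\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{Introduction}
On a globally hyperbolic spacetime without boundary, the singularities of a Hadamard two-point function are known exactly. They are the pairs of positive energy covectors lying on a common null bicharacteristic \cite{Ra96}. For asymptotically Anti-de Sitter (AdS) spacetimes, Wrochna \cite{Wr17} introduced the \emph{holographic Hadamard condition}, and proved that two-point functions satisfying it exist and are unique modulo regularizing terms. That theorem requires compact time slices and a mass strictly above the Breitenlohner--Freedman bound \cite{BF82}, and it bounds the singularities only from above.

Our aim is to remove the two restrictions and to determine the singularities. This requires a sharper propagation theorem for the classical equation.

\subsection*{Classical fields}
Above the bound, well-posedness is due to Holzegel \cite{Ho12} and Vasy \cite{Va12} for Dirichlet conditions, and to Warnick \cite{Wa13} for Neumann and Robin conditions. Vasy \cite{Va12} and Gannot and Wrochna \cite{GW22} proved that singularities travel along generalized broken bicharacteristics. These curves may stick to the boundary at a diffractive point and enter the shadow region. For smooth boundary value problems this is ruled out by the work of Melrose, Sj\"ostrand and Taylor \cite{Ta76,MS78,MS82}. In the AdS setting it was ruled out by Pham \cite{Ph11} for one translation invariant model with Dirichlet conditions. The general case is left open in \cite{Ph11} and \cite[Sec.~1]{GW22}. None of these papers treats the critical mass, at which Hardy's inequality degenerates.

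\subsection*{Quantum fields}
The results of \cite{Wr17} were extended to Robin conditions in \cite{GW22}, and to a class of pseudodifferential boundary conditions by Dappiaggi and Marta \cite{DM21}. For \emph{smooth} timelike boundaries, Contini and Strohmaier \cite{CS26} constructed pure Dirichlet Hadamard states on general globally hyperbolic spacetimes. In the same smooth setting, Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ26} found the interior wave front set of the Robin causal propagator, assuming that no ray from the interior is tangent to the boundary and that reflections do not accumulate. The existence proofs in these papers use the deformation argument of \cite{FNW81}.

\subsection{Setup}
Let $(X,g)$ be an asymptotically AdS spacetime of dimension $n\geq2$, with boundary defining function $x$. We consider
\[
P=\Box_g+\nu^2-\tfrac{(n-1)^2}{4},\qquad \Delta=\tfrac{n-1}{2}+\nu,\qquad \nu>-1,
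\]
on fields which behave like $x^\Delta$ at $\pX$. The sign of $\nu$ selects the boundary condition.
\begin{itemize}
\item For $\nu>0$ it is the Dirichlet condition of \cite{Va12,Wr17}.
\item For $\nu=0$ it is the Dirichlet (Friedrichs) condition at the critical mass.
\item For $-1<\nu<0$ it is the Neumann or Robin condition of \cite{Wa13,GW22}.
\end{itemize}
Thus $\Delta$ takes all values above the unitarity bound $\frac{n-3}2$. For $\nu=-\frac12$ only, we assume throughout that $Px^\Delta=O(x^{\Delta+2})$, which excludes a logarithm.

Let $\dN=\dN^+\cup\dN^-$ be the compressed characteristic set. By a \emph{ray} we mean a generalized bicharacteristic in the sense of Melrose and Sj\"ostrand (Definition \ref{def:ray}). We write $q_1\sim q_2$ if $q_1,q_2\in\bS$ are joined by a ray, and set
\[
\cC^\pm=\{(q_1,q_2)\in\dN^\pm\times\dN^\pm:\ q_1\sim q_2\}.
\]
Let $G$ be the causal propagator. Two-point functions are bisolutions $\Lambda^\pm\geq0$ with $\Lambda^+-\Lambda^-=iG$. The holographic Hadamard condition of \cite{Wr17} reads
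\begin{equation}\label{had}
\WF'_\rb(\Lambda^\pm)\subset\dN^\pm\times\dN^\pm .
\end{equation}

\subsection{Main results}

\begin{theorem}[See Thms.~\ref{thm:ex} \& \ref{thm:wf}]\label{main}
Let $(X,g)$ be any globally hyperbolic asymptotically AdS spacetime, and let $\nu>-1$.
\begin{enumerate}
\item Two-point functions satisfying \eqref{had} exist, and any two pairs differ by regularizing operators.
\item They satisfy $\WF'_\rb(\Lambda^\pm)\subset\cC^\pm$. Moreover, through each $q\in\dN^\pm$ there is a complete ray $\gamma$ with $\gamma\times\{q\}\subset\WF'_\rb(\Lambda^\pm)$.
\item If each ray is determined by any one of its points, then
\[
\WF'_\rb(\Lambda^\pm)=\cC^\pm .
\]
This is the case if null geodesics have no contact of infinite order with $\pX$, and also if $\pX$ is umbilic (as it is for Einstein metrics).
\end{enumerate}
\end{theorem}

In a suitable conformal frame, the two-point functions in (1) are simply
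\[
\Lambda^\pm=2\,G^*\rho(t)\max(\pm D_t,0)\,\rho(t)\,G,
\]
where $\rho\in C_\rc^\infty(\rr)$ is real and $\int\rho^2=1$. The formula is related in spirit to the time-smeared states of Brum and Fredenhagen \cite{BF14}, and to the use of microlocal splittings in \cite{DH72,FS25}. The analytic core of the paper is the following local statement.

\begin{theorem}[See Thm.~\ref{thm:prop}]\label{main2}
For all $\nu>-1$, the set $\WF_\rb(u)\setminus\WF_\rb(Pu)$ is a union of maximally extended rays.
\end{theorem}

The diffractive statement contained here is new for general asymptotically AdS metrics. For $\nu=0$, so are the statements at all other boundary points. We also obtain the corresponding bound for the induced two-point functions on $\pX$ (Theorem \ref{thm:bdry}).

The classical multiplier proof of the diffractive theorem \cite[Sec.~24.4]{Ho85} uses the normal derivative, whose commutator with the inverse square potential is too singular and can have the wrong sign. At frequency $h^{-1}$ we use instead the vector field $\tanh(x/\delta)\p_x$, where $\delta$ is a large multiple of the Airy scale $h^{2/3}$. It yields an estimate of Mourre type \cite{Mo81} for every $\nu>-1$, which we iterate by commutator expansions as in \cite{HSS99}. The twisting of the field is taken from \cite{Wa13,GW22}, and the use of quadratic forms from \cite{Va08}. The passage from local estimates to rays adapts Bony's argument \cite{Bo69}.

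\subsection{Outlook}
One would like the equality in Theorem \ref{main}(3) with no hypothesis, and we do not prove this. Rays can branch at points of infinite order contact \cite{Ta76}. We show that at least one branch carries singularities, but we do not know whether all of them do, even for smooth boundaries. On $\pX$ we prove only an upper bound. We do not address purity of the states, or the nonlocal boundary conditions of \cite{DM21}.

\subsection{Plan of the paper}
Section \ref{s2} sets up the boundary value problem and constructs the propagators. Section \ref{s3} proves Theorem \ref{main2}, and Section \ref{s4} proves Theorem \ref{main}. Appendix \ref{app} lists the facts about the $\rb$-calculus that we use.

\section{The Klein-Gordon equation on asymptotically AdS spacetimes}\label{s2}

\subsection{The spacetimes}
The signature is $(+,-,\dots,-)$, and sesquilinear forms are linear in the second argument.

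\begin{definition}
$(X,g)$ is \emph{asymptotically AdS} if $\tilde g=x^2g$ is a smooth Lorentzian metric on the manifold with boundary $X$, and $\tilde g^{-1}(dx,dx)=-1$ on $\pX$. It is \emph{globally hyperbolic} if in addition:
\begin{enumerate}
\item[(GH)] $X=\rr_t\times\Sigma$, the metric $\tilde g$ is conformal to $\hat g=dt^2-m_t$ with $m_t$ Riemannian on $\Sigma$, and $J^\pm(K)\cap\{|t|\leq T\}$ is compact for every compact $K\subset X$ and every $T$.
\end{enumerate}
\end{definition}

Here $J^\pm$ denotes the causal future and past. By \cite[Thm.~1.1]{AFS21}, every globally hyperbolic spacetime with timelike boundary has such a splitting. The slice $\Sigma$ need not be compact, so the Poincar\'e patch is included. Section \ref{s3} does not use (GH); there $\hat g$ may be any smooth metric conformal to $\tilde g$.

\subsection{The boundary value problem}
Put $\kappa=1+2\nu>-1$. We have $Px^\Delta=c\,x^{\Delta+1}$ with $c$ smooth, and $P(ax^{\Delta+1})=(-\kappa a+O(x))x^{\Delta+1}$ for smooth $a$. Let $F=x^\Delta e^{xc/\kappa}$ if $\kappa\neq0$, and $F=x^\Delta$ if $\kappa=0$. Then $V=x^{-2}F^{-1}PF$ is smooth on $X$, and for $u,v$ supported in the interior,
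\[
\int \overline{Fu}\,P(Fv)\,d\mathrm{vol}_g=\int\big(-\tilde g^{-1}(d\bar u,dv)+V\bar uv\big)\,x^2F^2d\mathrm{vol}_g .
\]
The density $x^2F^2d\mathrm{vol}_g$ is $x^\kappa$ times a smooth positive density. We therefore take $u$, rather than the field $Fu$, as the unknown, and study all forms
\begin{equation}\label{form}
\cP(u,v)=\int_X\big(-\hat g^{-1}(d\bar u,dv)+\mathsf b(\bar uv)+V\bar uv\big)\,d\mu+\int_{\pX}\beta\,\bar uv .
\end{equation}
Here $\mu$ is $x^\kappa$ times a smooth positive density. The vector field $\mathsf b$, the function $V$ and the Robin density $\beta$ are smooth and real, and $\beta=0$ if $\kappa\geq1$. We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.

Let $\cH^1_\loc$ be the completion of $C^\infty(X)$ for the seminorms $\big(\int_K(|u|^2+|du|^2)d\mu\big)^{1/2}$, with $K$ compact. The subscript $\rc$ indicates compact support, and $\cH^{-1}_\loc$ is the antidual of $\cH^1_\rc$. For $\kappa<1$, the Cauchy--Schwarz inequality gives
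\begin{equation}\label{trace}
|u(0)|^2\leq C\ell^{-1-\kappa}\int_0^\ell\big(|u|^2+\ell^2|\p_xu|^2\big)x^\kappa dx\qquad(\ell>0).
\end{equation}
So the restriction $\tr u=u|_{\pX}$ is defined on $\cH^1_\loc$ whenever the Robin term is present. From now on $P:\cH^1_\loc\to\cH^{-1}_\loc$ denotes the operator given by $(u|Pv)=\cP(u,v)$.

For $\nu>0$, Hardy's inequality identifies $F\cH^1_\loc$ with the space $H^1_{0,\loc}(X)$ of \cite{Va12,Wr17}. For $\nu=0$, functions supported in the interior are still dense (use a logarithmic cutoff), so we obtain the Friedrichs realization. For $\nu<0$ we obtain the twisted Sobolev space and the Robin realization of \cite{GW22}.

The class \eqref{form} is stable under conformal changes of $\hat g$, and under multiplication of $u,v$ by a smooth positive function. The latter lets us replace $\mu$ by any density of the same type. Components of $\mathsf b$ tangent to $\pX$ can be absorbed into $V$ by integrating by parts. This gives two normal forms.

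Under (GH), take $\hat g=dt^2-m_t$, $d\mu=dt\,d\mu_\Sigma$ and $\mathsf bt=0$. Then
\begin{equation}\label{global}
P=\p_t^2+A(t),
\end{equation}
where $A(t)$ is given by a symmetric form on $\Sigma$.

Near a point of $\pX$, take normal geodesic coordinates $(x,y)$ for $\hat g$, and $d\mu=x^\kappa dx\,dy$. Then $-\hat g^{-1}$ has symbol $p=\xi^2-r(x,y,\eta)$, and
\begin{equation}\label{local}
\cP(u,v)=(\p_xu|\p_xv)-(u|Rv)+(\p_xu|bv)+(u|b\p_xv)+(\tr u|\beta\tr v).
\end{equation}
Here $b$ is real and smooth, and $R=R(x,y,D_y)$ is symmetric with principal symbol $r$.

\subsection{Rays}
Coordinates on $\bT$ are $(x,y,\sigma,\eta)$, and $\dN$ is the image of $\{p=0\}\setminus o$ under $\sigma=x\xi$. Write $z=(x,y,\eta)$, and let $H_r$ be the Hamilton field of $r$ in the variables $(y,\eta)$. Then
\[
H_p=2\xi\p_x+r_x\p_\xi-H_r,\qquad \xi^2=r\ \text{ on }\dN .
\]
Over $\pX$ we have $\dN=\{\sigma=0,\ r\geq0\}$. Such a point is \emph{hyperbolic} if $r>0$ and \emph{glancing} if $r=0$. A glancing point is \emph{diffractive} if $r_x>0$. Let $\cG_0$ be the closed set of glancing points with $r_x\leq0$.

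The \emph{broken flow} on $\dN\setminus\cG_0$ follows $H_p$, changes $\xi=-\sqrt r$ into $\xi=\sqrt r$ at hyperbolic points, and follows $H_p$ through diffractive points. It is a continuous local flow. Indeed, near a diffractive point $\xi$ increases strictly, so there is at most one reflection, and it is small.

\begin{definition}\label{def:ray}
A \emph{ray} is a continuous curve $\gamma$ in $\dN$ with two properties. Near each parameter where $\gamma\notin\cG_0$, it is a trajectory of the broken flow. At each parameter where $\gamma\in\cG_0$, it satisfies $\dot x=0$, $\dot\xi=0$ and $(\dot y,\dot\eta)=-H_r$.
\end{definition}

These are the compressed generalized bicharacteristics of \cite[Def.~24.3.7]{Ho85}. We use the following facts from \cite[Sec.~24.3]{Ho85}. Rays can be continued, and locally uniform limits of rays are rays. A ray is locally determined by any of its points, except possibly at a point of \emph{infinite order contact}, where $H_p^jx=0$ for all $j$.

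The boundary is \emph{umbilic} if $r_x$ is a smooth multiple of $r$ at $x=0$. In that case $|r_x|\leq C(x+r)$ locally on $\dN$, so $e=x+\sqrt r$ satisfies $|\dot e|\leq Ce$ along rays. A ray then either avoids the glancing set, or stays in it as an integral curve of $-H_r$. Hence rays do not branch.

Assume (GH), and let $\tau$ be dual to $t$. Then $\tau\neq0$ on $\dN$, and we set $\dN^\pm=\dN\cap\{\pm\tau>0\}$. Rays project to causal curves, with $\dot t=-2\tau$ and $|\dot\tau|\leq C\tau^2$ over compact sets. So maximal rays are defined for all $t\in\rr$ and stay in $\dN^+$ or in $\dN^-$. By the Arzel\`a--Ascoli theorem, the maximal rays meeting a compact subset of $\bS$ form a compact family. In particular the relation $\sim$ is closed.

\subsection{Conormal regularity}
Let $\cH^{\pm1,s}_\loc$ be the spaces with $s$ additional $\rb$-derivatives (Appendix \ref{app}). We call the elements of $\cH^{\pm1,\infty}_\loc$ \emph{conormal}. For $u\in\cH^{\pm1,-\infty}_\loc$, we say that $q\notin\WF_\rb(u)$ if $Au$ is conormal for some $A\in\Psi^0_\rb(X)$ elliptic at $q$. With a small parameter $h>0$ we write
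\[
D=h\p_x,\qquad \|w\|_1^2=\|w\|^2+\|Dw\|^2 .
\]

\begin{proposition}\label{ell}
If $u\in\cH^{1,-\infty}_\loc$, then $\WF_\rb(u)\subset\dN\cup\WF_\rb(Pu)$.
\end{proposition}

\begin{proof}
The statement is standard in the interior, and at the boundary we follow \cite{Va08,GW22}. Let $q$ lie over $\pX$ and outside the right hand side. Let $w=A_hu$, where $A_h$ is a semiclassical $\rb$-operator with symbol supported near $q$. Let $A'_h$ be another one, with symbol equal to $1$ near that support.

Move $A_h$ across the form, using \eqref{bcomm} for the bulk terms and \eqref{trace} with $\ell=h$ for the Robin term. Since $A_hPu=O(h^\infty)$, we obtain
\[
|h^2\cP(w,w)|\leq Ch^c\|A'_hu\|_1^2+O(h^\infty)
\]
for some $c>0$. On the other hand,
\[
h^2\cP(w,w)=\|Dw\|^2-(w|h^2Rw)+o(1)\|w\|_1^2 .
\]
If $\sigma(q)=0$, then $r(q)<0$, and G\aa rding's inequality bounds this below by $c'\|w\|_1^2-O(h^\infty)$. If $\sigma(q)\neq0$, then $xD$ is elliptic at $q$, so $\|w\|\leq C\|xDw\|+O(h^\infty)$. As $x$ is arbitrarily small on the support and $|(w|h^2Rw)|\leq C\|w\|^2+O(h^\infty)$, the same lower bound holds.

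Thus $\|A_hu\|_1^2\leq Ch^c\|A_h'u\|_1^2+O(h^\infty)$. Iterating gives $A_hu=O(h^\infty)$.
\end{proof}

\subsection{Retarded and advanced propagators}

\begin{proposition}\label{wp}
Assume \textup{(GH)}. For $f\in\cH^{-1,-\infty}_\rc$ there is a unique $u=P_\pm^{-1}f\in\cH^{1,-\infty}_\loc$ which solves $Pu=f$ and vanishes for $\pm t\ll0$. It is supported in $J^\pm(\supp f)$. Moreover $P_\pm^{-1}:\cH_\rc^{-1,\infty}\to\cH^{1,\infty}_\loc$ continuously, and $(P_+^{-1})^*=P_-^{-1}$.
\end{proposition}

\begin{proof}
First let $f$ be conormal, use \eqref{global}, and fix $T$. Choose a compact part of $\Sigma$ whose interior contains the projection of $J^+(\supp f)\cap\{t\leq T\}$. Modify the coefficients outside it, so that $m_t$ is independent of $t$ and $\mathsf b,V,\beta$ vanish off a larger compact set.

Let $\mathcal V$ be the completion of $C_\rc^\infty(\Sigma)$ in the norm $\big(\int(|u|^2+|du|^2_{m_0})d\mu_\Sigma\big)^{1/2}$. By \eqref{trace}, for bounded $t$ and large $M$, the forms $A(t)+M$ are bounded and coercive on $\mathcal V$. They are smooth in $t$, and $f\in C^\infty(\rr;\mathcal V^*)$. Galerkin's method \cite[Ch.~3, Sec.~8]{LM72} gives a unique solution $u\in C^\infty((-\infty,T];\mathcal V)$ vanishing for $t\ll0$. Here one applies the energy estimate to each $\p_t^ju$, and integrates the $\mathcal V^*$-valued terms by parts in $t$.

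To find the support, fix $c>1$ and a short interval $[t_0,t_1]$. Let $S\subset\Sigma$ be a closed set carrying the Cauchy data at $t_0$, and carrying $f$ during the interval. Put $\varphi=\min(1,\dist_{m_{t_0}}(\cdot,S))-c(t-t_0)$ and
\[
E(t)=\int_\Sigma e^{\lambda\varphi}\big(|\p_tu|^2+|du|^2_{m_t}+\alpha^2\lambda^2|u|^2\big)d\mu_\Sigma,\qquad \alpha=\tfrac{c-1}3 .
\]
Let $\tilde E$ be $E$ plus the weighted $\mathsf b$, $V$ and $\beta$ terms of the energy. By \eqref{trace} with $\ell=1/\lambda$, we have $\tilde E=(1+o(1))E$ as $\lambda\to\infty$. If the interval is short enough, the spatial gradient of $\varphi$ is at most $1+\alpha$. Testing the equation with $e^{\lambda\varphi}\p_tu$ then gives
\[
\tilde E'\leq\lambda\big(-c+1+2\alpha+o(1)\big)E+O(\lambda)\leq O(\lambda).
\]
So $E=O(\lambda^2)$, and $u=0$ where $\varphi>0$. Iterating over short intervals and letting $c\to1$ gives $\supp u\subset J^+(\supp f)$. Hence $u$ solves the original equation for $t<T$, and $T$ was arbitrary.

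By Proposition \ref{ell}, $\WF_\rb(u)\subset\{\tau\neq0\}$. Since $D_t^ju\in\cH^1_\loc$ for all $j$, it follows that $u$ is conormal. Continuity follows from the closed graph theorem, and the advanced problem is symmetric.

Now let $u,f$ be arbitrary, with $Pu=f$ and $u=0$ for $t\ll0$. For $f'\in\cH_\rc^{-1,\infty}$, the supports of $u$ and $P_-^{-1}f'$ have compact intersection, so $(f'|u)=(P_-^{-1}f'|f)$. This proves uniqueness and the adjoint relation. Used as a definition of $u$, it also gives existence and the support property for general $f$.
\end{proof}

The causal propagator is $G=P_+^{-1}-P_-^{-1}=-G^*$.

\section{Propagation of singularities}\label{s3}

\begin{theorem}\label{thm:prop}
Let $\cP$ be any form \eqref{form} with $\kappa>-1$, and let $u\in\cH^{1,-\infty}_\loc$. Then $\WF_\rb(u)\setminus\WF_\rb(Pu)$ is a union of rays, maximally extended in $\dN\setminus\WF_\rb(Pu)$.
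\end{theorem}

In the interior this is H\"ormander's theorem. We therefore fix $q_0\in\dN\setminus\WF_\rb(Pu)$ over $\pX$, with coordinates $z_0=(0,y_0,\eta_0)$, and use \eqref{local}. Let $\Gamma=\WF_\rb(u)\cap\dN$, and let $\bar\Gamma$ be its projection to the variable $z$.

\subsection{Semiclassical reduction}
We work on $[0,\infty)\times\rr^{n-1}$. Let $\Op(a)=a^{\rm w}(x,y,hD_y)$ be the tangential Weyl quantization, with $x$ as a parameter. Symbols may depend boundedly on $h$, and we use the calculus of \cite{Zw12} freely.

A family $w=w_h$ is \emph{tempered} if $\|w\|_1=O(h^{-N})$ for some $N$. We write $w\equiv0$ if $\|w\|_1=O(h^\infty)$. We say that $w$ is \emph{localized} in a compact set $S$ if $\Op(a)w\equiv w$ whenever $a=1$ near $S$.

Extend $b$ and $\beta$ with compact support. Let $R_h$ be a self-adjoint tangential operator, with symbol bounded with all derivatives, which agrees with $h^2R$ microlocally near $z_0$. Its principal symbol is still denoted $r$. Set
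\[
\cP_h(v,w)=(Dv|Dw)-(v|R_hw)+h(Dv|bw)+h(v|bDw)+h^2(\tr v|\beta\tr w).
\]
By \eqref{trace} with $\ell=h$,
\begin{equation}\label{Ph}
\cP_h(w,w)=\|Dw\|^2-(w|\Op(r)w)+o(1)\|w\|_1^2 .
\end{equation}

Choose $C_0\in\Psi_\rb^0(X)$ microlocally equal to the identity near $q_0$, with microsupport in $\{|\sigma|\leq|\eta|\}$ and disjoint from $\WF_\rb(Pu)$. By Proposition \ref{ell}, both $\WF_\rb(C_0u)$ and $\WF_\rb(PC_0u)$ lie in $\dN$. The second set avoids a neighbourhood of $q_0$. Since $\sigma=x\xi$ and $\xi^2=r$ on $\dN$, it contains no point with $z$ near $z_0$.

Put $u_h=\Op(a_1)C_0u$, where $a_1$ has small support and equals $1$ near $z_0$. By fact (3) of Appendix \ref{app}, $u_h$ is tempered. Furthermore $z_0$ has a neighbourhood $O$ in $\{x\geq0\}$ such that, for all $a\in C_\rc^\infty(O)$:
\begin{enumerate}
\item[(S1)] $\cP_h(u_h,\Op(a)w)=O(h^\infty)\|w\|_1$.
\item[(S2)] If $\supp a\cap\bar\Gamma=\emptyset$, then $\Op(a)u_h\equiv0$. Conversely, if $\Op(a)u_h\equiv0$ and $a=1$ near $z_0$, then $q_0\notin\Gamma$.
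\item[(S3)] If $\supp a\subset\{x>0\}$, then the ordinary semiclassical wave front set of $\Op(a)u_h$ is compact and lies in $\Gamma\cap\{z\in\supp a\}$.
\end{enumerate}

\subsection{A conjugate operator and its functional calculus}
Let either $\delta=1$, or $\delta=Lh^{2/3}$ with $L\geq2$ fixed. Put $\eps=h/\delta\leq h^{1/3}$ and $\ell=h\delta^{-1/2}\leq\delta$, and define
\[
f=\tanh(x/\delta),\qquad m=\tfrac12(f'+\kappa f/x),\qquad Y=f\p_x+m,\qquad Z=-ihY .
\]
Then $m=\delta^{-1}M(x/\delta)$, where $M$ is smooth, even, and bounded with all derivatives. The group $e^{isZ}$ is the flow of $f\p_x$ for time $hs$, normalized to be unitary on $L^2(\mu)$.

Let $\Omega=\Op(\omega)$, with $\omega$ real, independent of $h$, and bounded with all derivatives. We put $\Phi=Z+\Omega$ in two situations:
\begin{itemize}
\item $\omega$ is independent of $x$;
\item $\delta=1$, $\omega$ is arbitrary, and $Z$ is replaced by $0$.
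\end{itemize}
In both, $Z$ and $\Omega$ commute. Introduce the norm
\[
\|w\|_\delta^2=\|w\|_1^2+\|(f')^{1/2}Dw\|^2\leq2\delta^{-1}\|w\|_1^2
\]
and the operators
\[
T_0=1,\qquad T_1=D,\qquad T_2=(f')^{1/2}D,\qquad T_3=\ell^{(1+\kappa)/2}\tr .
\]
The last one is used only if $\kappa<1$, and then $\|T_3w\|\leq C\|w\|_\delta$ by \eqref{trace}.

Let $\mathcal E$ be the class of operators $\Op(e)$ such that all derivatives of $e$ with respect to $\delta\p_x,\p_y,\p_\eta$ are bounded uniformly in $h$. A form is \emph{admissible} if it is a finite sum of terms $(T_jv|ET_kw)$, with $E\in\mathcal E$ and either $j,k\leq2$ or $j=k=3$. Admissible forms are uniformly bounded for $\|\cdot\|_\delta$, and $\cP_h$ is admissible.

Commuting $\Op(a)$ through $\cP_h$ and using (S1), we find for $a\in C_\rc^\infty(O)$ that
\begin{equation}\label{source}
\cP_h(\Op(a)u_h,w)=h\,\cB_a(\Op(e)u_h,w)+O(h^\infty)\|w\|_1 .
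\end{equation}
Here $\cB_a$ is admissible, and $e\in C_\rc^\infty(O)$ is any symbol equal to $1$ near $\supp da$.

The following computations are made on functions that are smooth, compactly supported in $x$ and Schwartz in $y$. These are dense, and invariant under both groups. We have
\begin{equation}\label{DY}
DY=YD+f'D+hm',\qquad \tr Y=\tfrac{1+\kappa}{2\delta}\tr,\qquad [Y,E]=f\,\p_xE,
\end{equation}
as well as $[Y,(f')^{1/2}]=-\delta^{-1}f^2(f')^{1/2}$ and $[D,\Omega]=h\Op(\omega_x)$. Since $h\delta^{-3/2}\leq1$, it follows that
\begin{equation}\label{TPhi}
T_j\Phi=\Phi T_j+\eps\textstyle\sum_kE_{jk}T_k,\qquad [\Phi,E]\in\eps\mathcal E\quad(E\in\mathcal E),
\end{equation}
with $E_{jk}\in\mathcal E$. For $j\leq2$ only $k\leq2$ occurs. For $j=3$ only $k=3$ occurs, and $\Phi$ acts on $\pX$ as $\Omega|_{x=0}$. By Gronwall's lemma,
\begin{equation}\label{group}
\|e^{is\Phi}w\|_\delta\leq Ce^{C\eps|s|}\|w\|_\delta .
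\end{equation}
For an admissible form $\cB$, put $\cB_s=\cB(e^{is\Phi}\cdot,e^{is\Phi}\cdot)$. By \eqref{TPhi}, the derivative $\cB^{(j)}=\p_s^j\cB_s|_{s=0}$ is $\eps^j$ times an admissible form.

Let $\chi\in\rr+C_\rc^\infty(\rr;\rr)$, and write $\chi(\lambda)=\int e^{is\lambda}d\check\chi(s)$. We \emph{define}
\[
\chi(\Phi)=\int_{|s|\leq\eps^{-1/2}}e^{is\Phi}\,d\check\chi(s),
\]
and likewise $\chi(Z)$ and $\chi(\Omega)$. On $L^2(\mu)$ this differs from the operator given by the spectral theorem by $O(h^\infty)$. We say that a tempered family $w$ has \emph{$\Phi$-spectrum in} a compact set $I$ if $\chi(\Phi)w\equiv0$ for all $\chi$ vanishing near $I$.

\begin{lemma}\label{calc}
Let $v,w$ be tempered, and let $\cB$ be admissible.
\begin{enumerate}
\item The operator $\chi(\Phi)$ is uniformly bounded for $\|\cdot\|_\delta$, and is multiplicative in $\chi$ modulo $O(h^\infty)$. If $w$ is localized in $S$, so is $\chi(\Phi)w$.
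\item If $w$ is localized in $S$, it has $\Omega$-spectrum in $\omega(S)$. If it has $Z$-spectrum in $I$ and $\Omega$-spectrum in $J$, it has $\Phi$-spectrum in $I+J$.
\item For every $N$,
\begin{equation}\label{expand}
\cB(v,\chi(\Phi)w)=\sum_{j<N}\frac{(-i)^j}{j!}\cB^{(j)}\big(\chi^{(j)}(\Phi)v,w\big)+O(\eps^N)\|v\|_\delta\|w\|_\delta .
\end{equation}
\item Let $\tilde\chi=1$ near $\supp\chi$. Up to $O(h^\infty)$, one can replace $v$ by $\tilde\chi(\Phi)v$ in $\cB(v,\chi(\Phi)w)$ and in $\cB(\chi(\Phi)w,v)$. Moreover
\begin{equation}\label{move}
\cB(\chi(\Phi)v,w)=\cB(v,\chi(\Phi)w)+O(\eps)\|\tilde\chi(\Phi)v\|_\delta\|w\|_\delta+O(h^\infty).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{group}, the groups are uniformly bounded for $|s|\leq2\eps^{-1/2}$. The measures $\check\chi$ decay rapidly, so truncation commutes with convolution up to $O(\eps^\infty)=O(h^\infty)$. For these $s$, the group $e^{isZ}$ moves $x$ by $O(h^{1/2})$. By Egorov's theorem, $e^{is\Omega}$ moves $(y,\eta)$ by $O(h^{1/2})$. This proves (1).

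The first claim in (2) is the usual pseudodifferential functional calculus. For the second, apply the convolution argument to the two-parameter group $e^{isZ}e^{is'\Omega}$. It shows that $\chi_1(Z)\chi_2(\Omega)\chi_3(\Phi)=O(h^\infty)$ whenever $\chi_1(\lambda)\chi_2(\lambda')\chi_3(\lambda+\lambda')$ vanishes identically.

For (3), write $\cB(v,e^{is\Phi}w)=\cB_s(e^{-is\Phi}v,w)$, expand $\cB_s$ by Taylor's formula, and integrate against $\check\chi$. Part (4) follows from (1) and (3), because $\supp\chi^{(j)}\subset\supp\chi$.
\end{proof}

\begin{lemma}\label{comm}
We have $\cP_h^{(1)}=hK$, where $K=K_Z+K_\Omega$ is admissible. Up to errors $o(1)\|w\|_\delta^2$,
\begin{align}
K_Z(w,w)&=2\|(f')^{1/2}Dw\|^2+(w|f\Op(r_x)w)+O(h^2\delta^{-3})\|w\|^2,\label{KZ}\\
K_\Omega(w,w)&=-(w|\Op(H_r\omega)w)+2\,\mathrm{Re}\,(Dw|i\Op(\omega_x)w).\label{KO}
\end{align}
The constant in $O(h^2\delta^{-3})$ depends only on $\kappa$, and $K_Z=0$ if $Z$ is replaced by $0$. In particular, \eqref{move} holds for $\cB=\cP_h$ with $O(h)$ in place of $O(\eps)$.
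\end{lemma}

\begin{proof}
We have $K_Z(v,w)=\cP_h(Yv,w)+\cP_h(v,Yw)$, and $Y$ is skew-adjoint. By \eqref{DY}, the term $(Dv|Dw)$ contributes
\[
2(f'Dv|Dw)+h^2\!\int m'\,\p_x(\bar vw)\,d\mu=2(f'Dv|Dw)-h^2\big(v\,\big|\,(m''+\kappa m'/x)w\big).
\]
There is no boundary term, since $m'=O(x)$ and $\kappa>-1$. As $M$ is even, $h^2(m''+\kappa m'/x)$ is $h^2\delta^{-3}$ times a fixed function of $x/\delta$ which is bounded with all derivatives.

The term with $R_h$ contributes $(v|f(\p_xR_h)w)$. The term $h(Dv|bw)$ contributes
\[
h\big((bf'-fb_x)Dv+hbm'v\,\big|\,w\big),
\]
which is admissible and of size $O(\ell+\eps^2)$. Its adjoint term is the same. The Robin term contributes $(1+\kappa)\ell^{1-\kappa}(T_3v|\beta T_3w)$, which is $o(1)$ because $\kappa<1$ when it is present.

Finally, \eqref{KO} follows from $[D,\Omega]=h\Op(\omega_x)$ and the tangential calculus.
\end{proof}

The next lemma is an elliptic estimate for $Z$, reflecting the relation $\xi^2=r$.

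\begin{lemma}\label{Zloc}
Let $z_1\in O\cap\{x=0\}$, and suppose that $\delta=1$ or $r(z_1)=0$. For each $\varrho>0$ there is a neighbourhood $O_1$ of $z_1$ such that $\Op(a)u_h$ has $Z$-spectrum in $[-\varrho,\varrho]$ for all $a\in C_\rc^\infty(O_1)$.
\end{lemma}

\begin{proof}
We have $f\leq1$, and $f\leq x$ if $\delta=1$. So we can choose $O_1$ with $\sup_{O_1}f^2\cdot\sup_{O_1}|r|\leq\varrho^2/4$. Let $\chi$ vanish near $[-\varrho,\varrho]$, and put $w=\chi(Z)\Op(a)u_h$. By the spectral theorem,
\[
\varrho\|w\|\leq\|Zw\|+O(h^\infty)\leq\|fDw\|+C\eps\|w\|+O(h^\infty).
\]
Since $w$ is localized in $O_1$, this bound, \eqref{Ph} and G\aa rding's inequality give
\[
\|w\|_1^2\leq C|\cP_h(w,w)|+O(h^\infty).
\]
Choose $\tilde\chi$ and $\tilde a$ of the same kind as $\chi$ and $a$, equal to $1$ near their supports, and let $\tilde w=\tilde\chi(Z)\Op(\tilde a)u_h$. Apply \eqref{move} for $\cP_h$ with $\Phi=Z$, then \eqref{source} and Lemma \ref{calc}(4). We obtain
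\[
|\cP_h(w,w)|\leq Ch\big(\|\tilde\chi(Z)\Op(a)u_h\|_\delta+\|\tilde w\|_\delta\big)\|w\|_\delta+O(h^\infty).
\]
Recall that $h\|\cdot\|_\delta^2\leq2\eps\|\cdot\|_1^2$. Hence, if $\|w\|_1=O(\eps^N)$ for all such pairs $(\chi,a)$, then $\|w\|_1=O(\eps^{N+1/2})$ for all of them. Since $u_h$ is tempered, $w\equiv0$.
\end{proof}

\subsection{The positive commutator argument}

\begin{proposition}\label{key}
Suppose $q_0\in\Gamma$.
\begin{enumerate}
\item[(a)] If $q_0$ is glancing, and a smooth real function $\omega(z)$ has a local minimum on $\bar\Gamma$ at $z_0$, then $H_r\omega(z_0)=0$.
\item[(b)] If $q_0$ is hyperbolic or diffractive, then it is a limit of points of $\Gamma$ with $x>0$, $\xi<0$. It is also a limit of points of $\Gamma$ with $x>0$, $\xi>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Complex conjugation reverses covectors and preserves $\cP$, so in (b) it suffices to treat $\xi<0$. We argue by contradiction in three cases, shrinking $O$ as needed. Case (H) is settled before case (D).
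\begin{itemize}
\item[(G)] The point $q_0$ is glancing and $H_r\omega(z_0)\neq0$. Replace $\omega$ near $z_0$ by $\omega-\omega(z_0)+|z-z_0|^2$, so that $\omega>0$ on $\bar\Gamma\cap O\setminus\{z_0\}$. Take $\delta=1$ and $\Phi=\Omega$.
\item[(H)] The point $q_0$ is hyperbolic, and over $O$ the set $\Gamma$ has no point with $x>0$, $\xi<0$. Take $\delta=1$ and $\Phi=Z+\Omega$, with $\omega=|y-y_0|^2+|\eta-\eta_0|^2$ on $O$.
\item[(D)] The point $q_0$ is diffractive, with the same assumption on $\Gamma$. Take $\Phi$ as in (H), but with $\delta=Lh^{2/3}$. By case (H), the set $\Gamma$ has no hyperbolic point over $O$.
\end{itemize}

\emph{Step 1: the $\Phi$-spectrum.} We claim that for each $z_1\in O\setminus\{z_0\}$ there is a compact $I\subset(0,\infty)$ such that $\Op(a)u_h$ has $\Phi$-spectrum in $I$ for all $a$ supported near $z_1$. For $z_1=z_0$ we claim the same with $I$ any prescribed compact neighbourhood of $0$.

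By (S2) we may assume $z_1\in\bar\Gamma$. The $\Omega$-spectrum is arbitrarily close to $\omega(z_1)$, which settles (G). Consider (H) and (D).

If $x(z_1)=0$, then Lemma \ref{Zloc} applies, because $r(z_1)=0$ in case (D). So the $Z$-spectrum is arbitrarily close to $0$, while $\omega(z_1)>0$ unless $z_1=z_0$.

If $x(z_1)>0$, then near $z_1$ the operator $Z$ is an ordinary semiclassical operator. Its principal symbol is $\xi\tanh x$ in case (H) and $\xi$ in case (D). The only point of $\Gamma$ over $z_1$ has $\xi=\sqrt{r(z_1)}$. By (S3), the $Z$-spectrum is arbitrarily close to a positive multiple of $\sqrt{r(z_1)}$. Now $r(z_1)$ and $\omega(z_1)$ cannot both vanish, since $r(x,y_0,\eta_0)>0$ for small $x>0$. Lemma \ref{calc}(2) proves the claim.

\emph{Step 2: the Mourre estimate.} We claim that $z_0$ has a neighbourhood $O'\subset O$ such that every tempered $w$ localized in $O'$ satisfies
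\begin{equation}\label{mourre}
\|w\|_\delta^2\leq C|K(w,w)|+C|\cP_h(w,w)|+O(h^\infty).
\end{equation}
We omit terms $O(h^\infty)$, and write $\vartheta$ for constants that become arbitrarily small when $O'$ and $h$ are small. By \eqref{Ph} and G\aa rding's inequality,
\begin{equation}\label{frozen}
\big|\cP_h(w,w)-\|Dw\|^2+r(z_0)\|w\|^2\big|\leq\vartheta\|w\|_1^2 .
\end{equation}

In case (G), we have $r(z_0)=0$, and \eqref{KO} gives
\[
|K(w,w)|\geq\tfrac12|H_r\omega(z_0)|\,\|w\|^2-C\|Dw\|^2 .
\]
In case (H), we have $r(z_0)>0$. Since $f(0)=0$ and $d\omega(z_0)=0$, Lemma \ref{comm} gives
\[
K(w,w)\geq\|Dw\|^2-\vartheta\|w\|^2 .
\]
In both cases, \eqref{mourre} follows from \eqref{frozen}.

In case (D), put $c_0=\frac12r_x(z_0)>0$. As $f$ commutes with tangential operators, Lemma \ref{comm} and G\aa rding's inequality give
\begin{equation}\label{KD}
K(w,w)\geq2\|(f')^{1/2}Dw\|^2+c_0(w|fw)-(CL^{-3}+\vartheta)\|w\|^2-o(1)\|w\|_\delta^2 .
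\end{equation}
For $\kappa>-1$ and compactly supported $v$, Hardy's inequality reads
\[
\int_0^\infty|v|^2x^\kappa dx\leq\frac4{(1+\kappa)^2}\int_0^\infty|\p_xv|^2x^{\kappa+2}dx .
\]
Apply it to $w$, cut off at the scale $h^{2/3}$. This yields
\[
\|w\|^2\leq C\int_{x\geq h^{2/3}}|w|^2d\mu+Ch^{-2/3}\int_{x\leq2h^{2/3}}|Dw|^2d\mu .
\]
We have $f\geq c/L$ in the first region and $f'\geq c/(Lh^{2/3})$ in the second. Therefore
\begin{equation}\label{hardy}
\|w\|^2\leq CL\big((w|fw)+\|(f')^{1/2}Dw\|^2\big).
\end{equation}
The constants $C$ in \eqref{KD} and \eqref{hardy} do not depend on $L$, so the gain $L^{-1}$ beats the loss $L^{-3}$. Fix $L$ large, and then $O'$ small. We obtain
\[
K(w,w)\geq c\big(\|w\|^2+\|(f')^{1/2}Dw\|^2\big)-o(1)\|w\|_\delta^2 .
\]
Adding the bound on $\|Dw\|^2$ from \eqref{frozen} proves \eqref{mourre}.

\emph{Step 3: iteration.} Let $v=\Op(a_0)u_h$, where $a_0\in C_\rc^\infty(O')$ equals $1$ near $z_0$. In \eqref{source} we may take $e$ supported in $O\setminus\{z_0\}$. By Step 1 and a partition of unity, there are $c,c'>0$ such that $v$ has $\Phi$-spectrum in $[-c',c']$ and $\Op(e)u_h$ has $\Phi$-spectrum in $[c,c']$. So \eqref{source} and Lemma \ref{calc}(4) give
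\begin{equation}\label{nosource}
\cP_h(v,\chi(\Phi)w)=O(h^\infty)
\end{equation}
for all $\chi\in C_\rc^\infty(-\infty,c)$ and all tempered $w$.

Let $\psi,\tilde\psi\in C_\rc^\infty(-\infty,c)$ be real, with $\tilde\psi=1$ near $\supp\psi$. Choose $\chi\in C_\rc^\infty(-\infty,c)$ with $\chi'=-\psi^2$ near $[-c',\infty)$. Then $\chi^{(j)}(\Phi)v\equiv-(\psi^2)^{(j-1)}(\Phi)v$ for $j\geq1$.

Apply \eqref{expand} to $\cP_h$, with both arguments equal to $v$. The left hand side and the term $j=0$ are $O(h^\infty)$ by \eqref{nosource}. The remaining terms involve $\cP_h^{(j)}=hK^{(j-1)}$. Dividing by $h$ and using Lemma \ref{calc}(4), we get
\[
|K(\psi^2(\Phi)v,v)|\leq C\eps\|\tilde\psi(\Phi)v\|_\delta^2+O(h^\infty).
\]
Put $w=\psi(\Phi)v$. By \eqref{move}, the same bound holds for $|K(w,w)|$. By \eqref{move} and \eqref{nosource}, it also holds for $|\cP_h(w,w)|$. Since $w$ is localized in $O'$, \eqref{mourre} yields
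\[
\|\psi(\Phi)v\|_\delta^2\leq C\eps\|\tilde\psi(\Phi)v\|_\delta^2+O(h^\infty).
\]
As $\eps\leq h^{1/3}$, iteration shows that $\psi(\Phi)v\equiv0$ for all $\psi\in C_\rc^\infty(-\infty,c)$.

\emph{Step 4: conclusion.} Take such a $\psi$ equal to $1$ near $[-c/2,c/2]$. For $a$ supported close to $z_0$, Step 1 shows that $\Op(a)^*\Op(a)u_h$ has $\Phi$-spectrum in $[-c/2,c/2]$. Hence
\[
\|\Op(a)u_h\|^2=\big(\psi(\Phi)v\,\big|\,\Op(a)^*\Op(a)u_h\big)+O(h^\infty)=O(h^\infty).
\]
Now use \eqref{Ph}, and \eqref{source} with $\delta=1$. If $\tilde a=1$ near $\supp a$, they give $\|\Op(a)u_h\|_1^2\leq Ch\|\Op(\tilde a)u_h\|_1^2+O(h^\infty)$. So $\Op(a)u_h\equiv0$, and $q_0\notin\Gamma$ by (S2). This is a contradiction.
\end{proof}

\subsection{Construction of rays}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
By Proposition \ref{ell} and Zorn's lemma, it suffices to find a short ray in $\Gamma$, in either direction, from each point of $\Gamma\setminus\WF_\rb(Pu)$. We work in a small neighbourhood of $q_0$ that avoids $\WF_\rb(Pu)$.

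\emph{Invariance under the broken flow.} Let $q\in\Gamma$ be hyperbolic or diffractive. By Proposition \ref{key}(b), it is a limit of points $q_j\in\Gamma$ with $x>0$ and $\xi<0$. Their backward $H_p$-trajectories keep $\xi<0$ for a fixed time. So they remain in the interior, and hence in $\Gamma$. In the limit, the incoming half of the trajectory through $q$ lies in $\Gamma$. The outgoing half is treated in the same way. Thus $\Gamma\setminus\cG_0$ is invariant under the broken flow.

\emph{Tangency at glancing points.} At a glancing point $z$, let $\mathsf v(z)$ be the vector with $\dot x=0$ and $(\dot y,\dot\eta)=-H_r$. We claim that, locally uniformly in glancing $z\in\bar\Gamma$,
\begin{equation}\label{tangent}
d(s):=\dist\big(z+s\mathsf v(z),\bar\Gamma\big)\leq C|s|^{3/2}.
\end{equation}
Take $s>0$, the other sign being similar. Suppose $d(s)>0$, and let $z_1\in\bar\Gamma$ be a nearest point. Then $|z_1-z|\leq Cs$, so $r(z_1)\leq Cs$.

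If $z_1$ is glancing, put $\mathsf v_1=\mathsf v(z_1)$. Proposition \ref{key}(a), applied to the squared distance from $z+s\mathsf v(z)$, shows that $\mathsf v_1$ is orthogonal to $z+s\mathsf v(z)-z_1$. If $z_1$ is not glancing, then $\bar\Gamma$ contains a curve leaving $z_1$ with velocity $\mathsf v_1=(\pm2\sqrt r,-H_r)$. In both cases, the upper right derivative of $d$ at $s$ is at most $|\mathsf v(z)-\mathsf v_1|\leq Cs^{1/2}$. Since $d$ is Lipschitz and $d(0)=0$, this proves \eqref{tangent}.

\emph{Approximate rays.} Fix a small $\alpha>0$. Starting from the given point, follow the broken flow in $\Gamma$ for as long as it exists. It can only stop by converging to a point $z$ of $\cG_0$. From there, move in a straight line, in time $\alpha$, to a point of $\bar\Gamma$ within $C\alpha^{3/2}$ of $z+\alpha\mathsf v(z)$. Lift this point to $\Gamma$ and repeat.

We obtain uniformly Lipschitz curves $z_\alpha$, defined on a fixed interval and lying within $C\alpha$ of $\bar\Gamma$. A subsequence converges as $\alpha\to0$. The limit is a Lipschitz curve $z(s)$ in $\bar\Gamma$ which satisfies, almost everywhere,
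\begin{equation}\label{incl}
(\dot y,\dot\eta)=-H_r,\qquad|\dot x|\leq2\sqrt r .
\end{equation}

Straight steps occur only within $C\alpha$ of $\cG_0$. So near a parameter where $z(s)\notin\cG_0$, the $z_\alpha$ are projections of broken trajectories in $\Gamma$, and so is $z$. This defines a lift $\gamma$ of $z$ to $\Gamma$, the lift being unique over $\cG_0$.

Suppose finally that $z(s_0)\in\cG_0$. By \eqref{incl}, $z$ has derivative $\mathsf v(z(s_0))$ at $s_0$. It remains to check that $|\xi|=\sqrt r$ is $o(s-s_0)$. Since $H_rr=0$, we have $|\dot r|\leq2|r_x|\sqrt r$ along the curve, which settles the case $r_x(z(s_0))=0$. If $r_x(z(s_0))<0$, put $r_0=r(0,y,\eta)$. Near $s_0$ we have $r_0\geq r+cx\geq cx$ for some $c>0$, and
\[
|\dot r_0|=|H_rr_0|\leq Cx\leq C'r_0 .
\]
So $r_0$, $x$ and $r$ all vanish near $s_0$. Thus $\gamma$ is a ray.
\end{proof}

\section{Singularities of propagators and two-point functions}\label{s4}

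Throughout this section we assume (GH) and use \eqref{global}.

\subsection{The operator wave front set}
Let $T:\cH_\rc^{-1,-\infty}\to\cH_\loc^{1,-\infty}$ be continuous. It is \emph{regularizing} if it maps continuously into $\cH_\loc^{1,\infty}$. Following \cite{Wr17}, we say that $(q_1,q_2)\in\bS\times\bS$ is not in $\WF'_\rb(T)$ if $A_1TA_2^*$ is regularizing for some $A_j\in\Psi^0_\rb(X)$ elliptic at $q_j$.

The operators below are symmetric or antisymmetric. By duality they therefore preserve conormality, and their wave front sets are symmetric.

\begin{lemma}\label{opwf}
Suppose $T$ preserves conormality. Then $(q_1,q_2)\notin\WF'_\rb(T)$ if and only if there are neighbourhoods $U_j$ of $q_j$ such that
\[
\WF_\rb(f)\subset U_2\ \Longrightarrow\ \WF_\rb(Tf)\cap U_1=\emptyset .
\]
If $\WF'_\rb(T)=\emptyset$, then $T$ is regularizing.
\end{lemma}

\begin{proof}
Suppose $A_1TA_2^*$ is regularizing and $A_2$ is elliptic on $\WF_\rb(f)$. Then $f$ is in the range of $A_2^*$ modulo conormal terms, so $A_1Tf$ is conormal. Conversely, take $A_j$ microsupported in $U_j$. Then $A_1TA_2^*$ has conormal range, and is regularizing by the closed graph theorem. The last claim follows from a microlocal partition of unity applied to $f$.
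\end{proof}

\subsection{Propagators and two-point functions}

\begin{proposition}\label{G}
For $f\in\cH^{-1,-\infty}_\rc$, every point of $\WF_\rb(Gf)$ is joined by a ray to $\WF_\rb(f)\cap\dN$. Moreover $\WF'_\rb(G)\subset\cC^+\cup\cC^-$, and through each $q\in\dN$ there is a complete ray $\gamma$ with $\gamma\times\{q\}\subset\WF'_\rb(G)$.
\end{proposition}

\begin{proof}
Since $PGf=0$, we have $\WF_\rb(Gf)\subset\dN$. Let $q\in\WF_\rb(P_+^{-1}f)\setminus\WF_\rb(f)$, and follow a ray given by Theorem \ref{thm:prop} into the past. It cannot enter the region where $P_+^{-1}f=0$, so it reaches $\WF_\rb(f)$. The same applies to $P_-^{-1}$, with time reversed. This proves the first claim. The second follows from Lemma \ref{opwf}, because $\sim$ is closed.

On a small causally convex neighbourhood of an interior point, the support property shows that $G$ is the usual causal propagator. The wave front set of the latter contains $(q,q)$ for every null covector $q$ \cite[Sec.~6.5]{DH72}. Interior points are dense in $\dN$, so $(q,q)\in\WF'_\rb(G)$ for all $q\in\dN$.

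By Lemma \ref{opwf}, there are then $f_j$ with $\WF_\rb(f_j)$ shrinking to $q$, and points $q_j\in\WF_\rb(Gf_j)$ converging to $q$. Theorem \ref{thm:prop} gives complete rays $\gamma_j\subset\WF_\rb(Gf_j)$ through $q_j$. A subsequence converges to a ray $\gamma$ through $q$. By Lemma \ref{opwf} again, $\gamma\times\{q\}\subset\WF'_\rb(G)$.
\end{proof}

\begin{definition}[\cite{Wr17}]
Continuous operators $\Lambda^\pm:\cH_\rc^{-1,-\infty}\to\cH_\loc^{1,-\infty}$ are \emph{two-point functions} if
\[
P\Lambda^\pm=\Lambda^\pm P=0,\qquad \Lambda^+-\Lambda^-=iG,\qquad \Lambda^\pm\geq0\ \text{ on }\cH_\rc^{-1,\infty}.
\]
They are \emph{holographic Hadamard} if they also satisfy \eqref{had}.
\end{definition}

\begin{theorem}\label{thm:ex}
Let $\rho\in C_\rc^\infty(\rr_t)$ be real with $\int\rho^2=1$, and put $(D_t)_\pm=\max(\pm D_t,0)$. Then
\begin{equation}\label{formula}
\Lambda^\pm=2\,G^*\rho\,(D_t)_\pm\,\rho\,G
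\end{equation}
are holographic Hadamard two-point functions. Any two holographic Hadamard pairs differ by regularizing operators.
\end{theorem}

\begin{proof}
By (GH), $\rho Gf$ has compact support. The multiplier $(D_t)_\pm$ commutes with $\p_t$ and with all derivatives on $\Sigma$, and it does not enlarge supports in $\Sigma$. So \eqref{formula} maps $\cH_\rc^{-1,\infty}$ continuously to $\cH_\loc^{1,\infty}$. It is non-negative and is annihilated by $P$ on both sides. By duality it extends to $\cH_\rc^{-1,-\infty}$.

Let $\theta(t)=\int_{-\infty}^t\rho^2$. By \eqref{global}, $[P,\theta]=2\rho\,\p_t\,\rho$. If $u=Gf$, then uniqueness in Proposition \ref{wp} gives
\[
\theta u=P_+^{-1}[P,\theta]u,\qquad(\theta-1)u=P_-^{-1}[P,\theta]u .
\]
Subtracting, we find $G=2G\rho\,\p_t\,\rho G$. Since $G^*=-G$, this reads
\[
iG=2G^*\rho D_t\rho G=\Lambda^+-\Lambda^- .
\]

Suppose $\WF_\rb(f)\cap\dN^+=\emptyset$. By Proposition \ref{G}, $v=\rho Gf$ satisfies $\WF_\rb(v)\subset\{\tau<0\}$. Modulo a conormal term, $v$ is therefore a finite sum of terms $Av$, where $A\in\Psi^0_\rb(X)$ has its symbol supported in $\{\tau<0\}$ in a product chart.

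Quantize so that the symbol depends on the right time variable, and omit the cutoff in $t-t'$. This changes $Av$ by a conormal function that decays rapidly in $t$. After this change, the Fourier transform of $Av$ in $t$ vanishes for $\tau>0$. Hence $\rho(D_t)_+v$ is conormal, and so is $\Lambda^+f$. Lemma \ref{opwf} and symmetry give \eqref{had} for $\Lambda^+$. The case of $\Lambda^-$ is the same.

For uniqueness we argue as in \cite{Wr17}. If $\tilde\Lambda^\pm$ is another pair, then $\Lambda^+-\tilde\Lambda^+=\Lambda^--\tilde\Lambda^-$. The wave front set of this operator lies in both $\dN^+\times\dN^+$ and $\dN^-\times\dN^-$, so it is empty.
\end{proof}

\begin{theorem}\label{thm:wf}
All holographic Hadamard two-point functions satisfy
\[
\WF'_\rb(\Lambda^\pm)=\WF'_\rb(G)\cap(\dN^\pm\times\dN^\pm)\subset\cC^\pm .
\]
The left hand side contains every pair in $\cC^\pm$ that is joined by a ray segment without points of infinite order contact. It equals $\cC^\pm$ if each ray is determined by any one of its points.
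\end{theorem}

\begin{proof}
The equality holds because $iG=\Lambda^+-\Lambda^-$, and the two terms have wave front sets in the disjoint sets $\dN^\pm\times\dN^\pm$. The inclusion follows from Proposition \ref{G}. Under either of the remaining hypotheses, the segment from $q_2$ to $q_1$ is the only ray from $q_2$ over its time interval. It is therefore part of the ray provided by Proposition \ref{G}.
\end{proof}

Together with the remarks after Definition \ref{def:ray}, this proves Theorem \ref{main}.

\subsection{Boundary-to-boundary two-point functions}
Up to a smooth positive factor, $\tr u$ is the coefficient of $x^\Delta$ in the field $Fu$. We identify $T^*\pX$ with $\{x=\sigma=0\}\subset\bT$.

\begin{lemma}\label{bv}
Let $u\in\cH^{1,-\infty}_\loc$ and $Pu=0$. Then $\tr u\in\mathcal D'(\pX)$ is well defined, and $\WF(\tr u)\subset\WF_\rb(u)\cap T^*\pX$. The map $\tr$ is continuous on solutions, and is continuous from conormal solutions to $C^\infty(\pX)$.
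\end{lemma}

\begin{proof}
By Proposition \ref{ell}, $\WF_\rb(u)\subset\{|\sigma|\leq|\eta|/2\}$ for small $x$. By fact (3) of Appendix \ref{app}, $u$ and $\p_xu$ are then in $L^2(x^\kappa dx)$ with values in a Sobolev space in $y$. For small $x$, its order can be taken arbitrarily high microlocally near any point outside $\WF_\rb(u)\cap T^*\pX$. If $\kappa<1$, the result follows from \eqref{trace}.

If $\kappa\geq1$, we test \eqref{local} against functions smooth up to $x=0$. This gives
\[
\p_xu+bu=x^{-\kappa}\int_0^x(b\,\p_xu-Ru)\,(x')^\kappa dx' .
\]
Apply the Cauchy--Schwarz inequality, and integrate this equation from a fixed $x>0$. We find that $u$ and $\p_xu$ are $O(x^{-\alpha})$ with $\alpha=(\kappa-1)/2$. Inserting such a bound into the formula improves $\alpha$ to $\max(\alpha-1,0)$, at the cost of two derivatives in $y$. After finitely many steps $\p_xu$ is bounded, so $\tr u$ exists. Each step is microlocal in $(y,\eta)$ and continuous in $u$.
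\end{proof}

As in \cite{Wr17}, we define $\Lambda_\p^\pm=\tr(\tr\Lambda^\pm)^*:\mathcal E'(\pX)\to\mathcal D'(\pX)$. The operator wave front set on $\pX$ is defined as before, using pseudodifferential operators on $\pX$.

\begin{theorem}\label{thm:bdry}
If $\Lambda^\pm$ are holographic Hadamard two-point functions, then
\[
\WF'(\Lambda^\pm_\p)\subset\cC^\pm\cap(S^*\pX\times S^*\pX).
\]
Modulo smooth kernels, $\Lambda_\p^\pm$ do not depend on the choice of $\Lambda^\pm$.
\end{theorem}

\begin{proof}
Lemma \ref{opwf} holds, with the same proof, for operators to or from $\pX$. Suppose $PT=0$ and $T$ preserves conormality. Then Lemma \ref{bv} shows that $\WF'(\tr T)$ is contained in the part of $\WF'_\rb(T)$ where $q_1\in S^*\pX$. Apply this to $T=\Lambda^\pm$, and then to $T=(\tr\Lambda^\pm)^*$, noting that adjoints transpose the wave front set. Theorem \ref{thm:wf} gives the inclusion. Applied to the difference of two choices, the same argument gives an operator from $\mathcal E'(\pX)$ to $C^\infty(\pX)$.
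\end{proof}

\appendix
\section{The b-calculus}\label{app}

We use the properly supported operators $\Psi_\rb^s(X)$ on $\bT$, as in \cite[Sec.~2--3]{Va08} and \cite[Sec.~2--3]{GW22}. They have the usual symbol calculus and microlocal parametrices. We need the following facts.

(1) The classes $\Psi^s_\rb(X)$ are invariant under conjugation by powers of $x$. Hence they are closed under $L^2(\mu)$-adjoints, and $\Psi^0_\rb(X)$ is bounded on $L^2_\loc(\mu)$ for every $\kappa$. For $A\in\Psi^s_\rb(X)$ we have $[\p_x,A]=A_1\p_x+A_0$, where $A_j\in\Psi_\rb^{s-j}(X)$ are microsupported in the microsupport of $A$. Also $\tr A=A_\p\tr$, where $A_\p$ is pseudodifferential on $\pX$.

It follows that $\Psi_\rb^0(X)$ acts on $\cH^{\pm1}_\loc$. For $s\geq0$, the space $\cH_\loc^{\pm1,s}$ consists of those $u$ with $Au\in\cH^{\pm1}_\loc$ for all $A\in\Psi_\rb^s(X)$. The space $\cH_\loc^{\pm1,-s}$ is the antidual of $\cH_\rc^{\mp1,s}$. The orders $\pm\infty$ denote the intersection and the (local) union. The operator $P$ maps $\cH_\loc^{1,s}$ to $\cH_\loc^{-1,s}$, and $\WF_\rb(Pu)\subset\WF_\rb(u)$.

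(2) A \emph{semiclassical $\rb$-operator} $A_h$ is the quantization of $a(x,y,h\sigma,h\eta)$, with $a\in C_\rc^\infty(\bT\setminus o)$. The family $h^{-s}A_h$ is bounded in $\Psi_\rb^s(X)$ for every $s$. So $A_hu=O(h^{-N})$ in $\cH^{\pm1}$ for $u\in\cH^{\pm1,-\infty}_\loc$, and
\begin{equation}\label{bcomm}
[h\p_x,A_h]=h\,(A_{1,h}\,h\p_x+A_{0,h}),
\end{equation}
where the $A_{j,h}$ are of the same type as $A_h$. By dyadic decomposition, $q\notin\WF_\rb(u)$ if and only if $A_hu=O(h^\infty)$ in $\cH^{\pm1}$ for all $a$ supported near $q$.

(3) Let $C_0\in\Psi_\rb^0(X)$ be microsupported in $\{|\sigma|\leq|\eta|\}$. The composition of a tangential pseudodifferential operator with $C_0$ is a $\rb$-operator, up to a term with conormal range. It is computed by composing symbols in $(y,\eta)$, with $(x,\sigma)$ as parameters. In particular, let $a(x,y,\eta)$ have compact support in $\{\eta\neq0\}$. Modulo $O(h^\infty)$, the operator $\Op(a)C_0$ is then a semiclassical $\rb$-operator, whose principal symbol is $a$ times that of $C_0$.

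\end{document}
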